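\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rk}{\mathrm{g}}
\newcommand{\qq}{\mathrm{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tP}{\widetilde{\Pi}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\db}{\overline{\partial}_b}
\DeclareMathOperator{\dist}{dist}

\title{Szeg\"{o} kernels under Hamiltonian torus actions:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
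Let a compact torus act on a positive line bundle over a complex projective manifold,
with nowhere vanishing moment map. Paoletti derived the asymptotics of the equivariant
Szeg\"{o} kernels along a ray of weights from the Boutet de Monvel--Sj\"{o}strand
parametrix. We give a short proof that uses no parametrix, no stationary phase and no
earlier expansion of a Bergman kernel. In coordinates supplied by the complexified action,
an equivariant coherent state is a Gaussian times a polynomial, up to a small error.
Localization, the diagonal expansion and the scaling asymptotics are all read off
from this one approximation, for tori of any rank and arbitrary finite stabilizers.
\end{abstract}

\section{Introduction}

Let $(A,h)$ be a positive Hermitian holomorphic line bundle on a connected complex
projective manifold $M$ of dimension $\dd$. Write its curvature as $-2i\omega$, and let $J$
and $g$ be the complex structure and the K\"{a}hler metric. The unit circle bundle
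$\pi:X\to M$ of $A^\vee$ carries the connection form $\alpha$ and the volume form
$dV_X=(\alpha/2\pi)\wedge\pi^*(\omega^{\dd}/\dd!)$. Its Hardy space $H(X)\subseteq L^2(X)$
is the Hilbert sum of the spaces $H^0(M,A^{\otimes l})$, $l\ge0$. We always put $m=\pi(x)$,
and use the connection to write $\upsilon\in T_xX$ as
$(\theta,\bv)\in\mathbb{R}\oplus T_mM$. This splitting defines the metric of $X$.

Suppose that the torus $\T=(S^1)^{\rk}$, with Lie algebra $\mathfrak{t}=\mathbb{R}^{\rk}$,
acts holomorphically on $(M,A)$ and preserves $h$. We write $\widetilde\mu_t(x)=t\cdot x$
for the action on $X$. The action on $(M,2\omega)$ is Hamiltonian, and its moment map
$\Phi:M\to\mathfrak{t}^\vee$ satisfies
\begin{equation}\label{eqn:lift}
\xi_X(x)=\big(-\langle\Phi(m),\xi\rangle,\ \xi_M(m)\big),\qquad
d\langle\Phi,\xi\rangle=2\,\omega(\xi_M,\cdot)\qquad(\xi\in\mathfrak{t}).
\end{equation}
\emph{We assume throughout that $\mathbf{0}\notin\Phi(M)$.} For $\nu\in\mathbb{Z}^{\rk}$
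let $\chi_\nu(\exp\xi)=e^{i\langle\nu,\xi\rangle}$. A function $u$ has \emph{weight} $\nu$
if $u(t^{-1}\cdot x)=\chi_\nu(t)\,u(x)$. The functions of weight $\nu$ in $H(X)$ form a
finite-dimensional space $\tH_\nu(X)$, whose orthogonal projector has a smooth kernel
$\tP_\nu(x,y)$.

For example, let $t\cdot(z_0,z_1)=(t^{-1}z_0,t^{-2}z_1)$ on the Hopf bundle
$S^3\to\mathbb{P}^1$. Then $1\le\Phi\le2$, the space $\tH_k(X)$ is spanned by the
$z_0^az_1^b$ with $a+2b=k$, and
\begin{equation}\label{eqn:example}
\sum_{k\ge0}\tP_k(z,w)\,\tau^k
=\pi^{-1}\big(1-\tau z_0\overline w_0-\tau^2z_1\overline w_1\big)^{-2}.
\end{equation}

Paoletti \cite{p1} determined the behaviour of $\tP_{k\varpi}$ as $k\to+\infty$, for fixed
$\varpi\ne\mathbf{0}$. His results generalize the expansions of Tian, Catlin, Zelditch and
Shiffman--Zelditch \cite{t,c,z,sz}. Our purpose is to give a simpler proof of his four
theorems. We keep his numbering; the few corrections that the statements need are
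explained in Remark \ref{rem:corrections}.

We write $x+\upsilon$ for Heisenberg local coordinates centered at $x$
(\S\ref{subsect:heis}), chosen smoothly and $S^1$-equivariantly in $x$. Fix $C>0$ and
$0<\epsilon<1/6$ (in \cite{p1}, $\epsilon=1/9$), and put
$$
\varrho=k^{3\epsilon-1/2}.
$$
In an expansion with a prefactor of order $k^a$, the sign $\sim$ means that stopping at
the term $k^{-L/2}$ leaves an error $O(k^a\varrho^{L+1})$, for every $L$. The symbols $R_j$
and $R_{j,t}$ denote polynomials in the displacements, of degree $\le3j$ and parity $j$,
depending smoothly on $m$. The stabilizer of $x$ depends only on $m$ and is denoted $T_m$.
A \emph{stratum} is the set of points with a given stabilizer.

We begin with circle actions, for which $\xi_M$ denotes the generator at $m$.

\begin{defn}
For $\upsilon_l=(\theta_l,\bv_l)\in T_xX$, put $\vartheta=(\theta_2-\theta_1)/\Phi(m)$ and
$$
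E(\upsilon_1,\upsilon_2)=\frac1{\Phi(m)}\Big[i\vartheta\,\omega(\xi_M,\bv_1+\bv_2)
-i\,\omega(\bv_1,\bv_2)-\tfrac12\|\bv_1-\bv_2-\vartheta\,\xi_M\|^2\Big].
$$
\end{defn}

\begin{thm}\label{thm:circle}
Suppose $\rk=1$ and $\Phi>0$.
\begin{enumerate}
\item $\tP_k=0$ for $k<0$.
\item For every $\epsilon'>0$, $\tP_k(x,y)=O(k^{-\infty})$ uniformly on the set
$\dist(\T\cdot x,\T\cdot y)\ge Ck^{\epsilon'-1/2}$.
\item Uniformly for $\|\upsilon_l\|\le Ck^\epsilon$ and $x$ in a compact subset of a stratum,
\begin{multline*}
\tP_k\Big(x+\frac{\upsilon_1}{\sqrt k},x+\frac{\upsilon_2}{\sqrt k}\Big)\sim
\Big(\frac k\pi\Big)^{\dd}\,\Phi(m)^{-(\dd+1)}\,e^{i\sqrt k(\theta_1-\theta_2)/\Phi(m)}\\
\cdot\sum_{t\in T_m}t^k\,e^{E(d_x\widetilde\mu_t(\upsilon_1),\upsilon_2)}
\Big(1+\sum_{j\ge1}R_{j,t}(m,\upsilon_1,\upsilon_2)\,k^{-j/2}\Big).
\end{multline*}
\end{enumerate}
\end{thm}

For general $\rk$, set $M_\varpi=\Phi^{-1}(\mathbb{R}_+\varpi)$,
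$X_\varpi=\pi^{-1}(M_\varpi)$ and $\mathfrak{k}=\ker\varpi\subset\mathfrak{t}$. If $\Phi$
is transverse to $\mathbb{R}_+\varpi$, then $M_\varpi$ is a compact submanifold, with normal
spaces $N_m$. At its points $T_m$ is finite and $\eta\mapsto\eta_M(m)$ is injective on
$\mathfrak{k}$ (\S\ref{subsect:geom}).

\begin{defn}
For $m\in M_\varpi$, let $\mathcal{D}(m)$ be the square root of the Gram determinant of the
vectors $\eta_{jM}(m)$, where $(\eta_j)$ is an orthonormal basis of $\mathfrak{k}$. Put
$$
\lambda=\frac{\|\varpi\|}{\|\Phi(m)\|},\qquad
c_k(m)=\frac{(\lambda k/\pi)^{\dd+(1-\rk)/2}}
{(\sqrt2\,\pi)^{\rk-1}\,\|\Phi(m)\|\,\mathcal{D}(m)},
$$
$$
H_m(\bv_1,\bv_2)=-\lambda\,\big[i\,\omega(\bv_1,\bv_2)+\|\bv_1\|^2+\|\bv_2\|^2\big].
$$
\end{defn}

\begin{thm}\label{thm:diagonal}
If $x\notin X_\varpi$, then $\tP_{k\varpi}(x,x)=O(k^{-\infty})$. If $\Phi$ is transverse to
$\mathbb{R}_+\varpi$, there are $B_l\in\mathcal{C}^\infty(M_\varpi)$ such that at every
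$x\in X_\varpi$
$$
\tP_{k\varpi}(x,x)\sim c_k(m)\sum_{t\in T_m}\chi_\varpi(t)^k\cdot
\Big(1+\sum_{l\ge1}B_l(m)\,k^{-l}\Big).
$$
\end{thm}

\begin{thm}\label{thm:localization}
Suppose that $\Phi$ is transverse to $\mathbb{R}_+\varpi$, and let $\epsilon'>0$. Then
$\tP_{k\varpi}(x,y)=O(k^{-\infty})$ uniformly on the set
$$
\max\big\{\dist(\T\cdot x,X_\varpi),\ \dist(\T\cdot x,\T\cdot y)\big\}\ge Ck^{\epsilon'-1/2}.
$$
\end{thm}

\begin{thm}\label{thm:normal}
Suppose that $\Phi$ is transverse to $\mathbb{R}_+\varpi$ and $M_\varpi\neq\emptyset$.
\begin{enumerate}
\item $\tP_{k\varpi}=0$ for $k<0$.
\item Uniformly for $\bv_l\in N_m$ with $\|\bv_l\|\le Ck^\epsilon$, and $x$ in a compact
subset of a stratum of $X_\varpi$,
\begin{multline*}
\tP_{k\varpi}\Big(x+\frac{\bv_1}{\sqrt k},x+\frac{\bv_2}{\sqrt k}\Big)\\
\sim c_k(m)\,e^{H_m(\bv_1,\bv_2)}\sum_{t\in T_m}\chi_\varpi(t)^k
\Big(1+\sum_{j\ge1}R_{j,t}(m,\bv_1,\bv_2)\,k^{-j/2}\Big).
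\end{multline*}
The group $T_m$ acts trivially on $N_m$, and in geodesic Heisenberg coordinates $R_{j,t}$
does not depend on $t$.
\end{enumerate}
\end{thm}

All three expansions are special cases of a single one, which allows every direction and is
uniform on the whole of $X_\varpi$. Assume transversality, let $x\in X_\varpi$, and put
$Q_m=(N_m\oplus JN_m)^\perp\subseteq T_mM$. Every $\upsilon=(\theta,\bv)\in T_xX$
decomposes uniquely as
\begin{equation}\label{eqn:split}
\upsilon=\bxi_X(x)+(0,\bn+\bz),\qquad \bxi\in\mathfrak{t},\quad\bn\in N_m,\quad\bz\in Q_m.
\end{equation}

\begin{defn}
In terms of (\ref{eqn:split}), put
\begin{multline*}
\Psi(\upsilon_1,\upsilon_2)=\lambda\Big[-\tfrac12\|\bz_1-\bz_2\|^2-\|\bn_1\|^2-\|\bn_2\|^2\\
-i\,\omega(\bz_1,\bz_2)+i\,\omega(\bxi_{1M},\bv_1)-i\,\omega(\bxi_{2M},\bv_2)\Big].
\end{multline*}
Let $\Gamma\subset\T$ be the finite group generated by the stabilizers of the points of
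$X_\varpi$, and let $\Gamma_{x,k}=\{t\in\Gamma:\dist(t\cdot x,x)\le k^{-1/3}\}$. For
$t\in\Gamma_{x,k}$ define $\upsilon^t$ by
$t\cdot(x+\upsilon/\sqrt k)=x+\upsilon^t/\sqrt k$.
\end{defn}

\begin{thm}\label{thm:uniform}
Suppose that $\Phi$ is transverse to $\mathbb{R}_+\varpi$. There are polynomials $R_j$,
smooth in $m\in M_\varpi$, with the following property. Set
$$
\mathcal{A}^L_k(\upsilon_1,\upsilon_2)=
e^{i\sqrt k\,\lambda(\theta_1-\theta_2)+\Psi(\upsilon_1,\upsilon_2)}
\Big(1+\sum_{j=1}^LR_j(m,\upsilon_1,\upsilon_2)\,k^{-j/2}\Big).
$$
Then for every $L$, uniformly in $x\in X_\varpi$ and $\|\upsilon_l\|\le Ck^\epsilon$,
$$
\tP_{k\varpi}\Big(x+\frac{\upsilon_1}{\sqrt k},x+\frac{\upsilon_2}{\sqrt k}\Big)
=c_k(m)\Big[\sum_{t\in\Gamma_{x,k}}\chi_\varpi(t)^k\,
\mathcal{A}^L_k(\upsilon_1^t,\upsilon_2)+O(\varrho^{L+1})\Big].
$$
\end{thm}

\begin{rem}\label{rem:corrections}
Theorems \ref{thm:circle} and \ref{thm:normal} correct the wording of the arXiv version of
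\cite{p1} in four places.
\begin{enumerate}
\item The vanishing statements must exclude $k=0$, because $\tH_0(X)$ contains the constants.
\item A formula summed over $T_m$ cannot be uniform across strata. In (\ref{eqn:example}),
for odd $k$, the continuous function $\tP_k(x,x)$ vanishes at $x=(0,1)$, whereas the leading
term is at least $k/4\pi$ at all points with trivial stabilizer. Theorem \ref{thm:uniform}
supplies the statement that is uniform in $x$.
\item The lower order terms in Theorem \ref{thm:circle} depend on $t$, so they cannot be
factored out of the sum. Take $x=(0,1)$ and $x+v=(v,1)/\sqrt{1+|v|^2}$ in
(\ref{eqn:example}). Partial fractions give
$$
R_{2,\pm1}=2+\tfrac18\big(|v_1|^4+|v_2|^4\big)
\pm v_1\overline v_2\Big(1-\tfrac18\big(|v_1|^2+|v_2|^2\big)\Big).
$$
The proof in \cite{p1} also produces one series for each $t$.
\item The factor $t^k$ goes with $d_x\widetilde\mu_t$, not with $d_x\widetilde\mu_{t^{-1}}$.
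This again is what the proof in \cite{p1} yields.
\end{enumerate}
\end{rem}

Let us compare the argument with earlier ones. The proof in \cite{p1} averages the
Fourier integral operator of Boutet de Monvel and Sj\"{o}strand \cite{bs} over $\T$. It
uses the analysis of the phase in \cite{sz}, and studies an oscillatory integral for each of
the four theorems. The later treatments in \cite{p2,cam,p4} follow that approach, and
microlocal methods also underlie the CR versions in \cite{hhl} (circle actions) and
\cite{sh} (free torus actions). Alternatively, one could combine the identification of
$\tH_{k\varpi}(X)$ with a space of sections on an orbifold \cite{p3} with an orbifold
Bergman expansion \cite{dlm,rt}. Besides these two substantial theorems, that route needs
a comparison of the two Hilbert space structures.

We never use the kernel of the projector onto $H(X)$. Instead we write down an
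approximation to $\tP_{k\varpi}(\cdot,y)$ and check it. Near a point of $X_\varpi$, an
element of $\tH_{k\varpi}(X)$ is a fixed exponential times a holomorphic function of
$\dd+1-\rk$ variables (Lemma \ref{lem:normal-form}). Such functions are reproduced by a
Gaussian times a polynomial (Lemma \ref{lem:fock}), and the standard $L^2$ and elliptic
estimates show that the resulting function is close to the true kernel (Proposition
\ref{prop:coherent}). Its support gives the decay off the orbits, and its Taylor series gives
all the expansions. Decay away from $X_\varpi$ is the maximum principle
(Lemma \ref{lem:decay}). The classical expansion, which is the case of the trivial action on
$M$, is reproved along the way. The method needs an integrable complex structure, so it does
not address the almost K\"{a}hler extension mentioned in \cite{p1}.

Several ingredients are borrowed. Correcting a local peak function by H\"{o}rmander's
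estimate goes back to Tian \cite{t}, and doing so for a local reproducing kernel to
Berman, Berndtsson and Sj\"{o}strand \cite{bbs}. Lemma \ref{lem:fock} is a version of the
Bargmann--Fock perturbation of Hezari, Kelleher, Seto and Xu \cite{hksx}; we prove it
by a polynomial form of the negligible amplitudes of \cite{bbs}. Sums over a finite group
near singular strata appear in \cite{dlm,rt}. The use of the complexified action to control
equivariant sections is due to Guillemin and Sternberg \cite{gs1}; see also \cite{hk,zz},
and \cite{p3} for holomorphic slices in the present setting. The ellipticity behind Lemma
\ref{lem:apriori} is pointed out in \cite{p1}. The range $\epsilon<1/6$ and the degree and
parity of $R_j$ appear, at points with trivial stabilizer, in \cite{p4}. Our contribution is
to build the equivariant coherent state directly on a slice in $X$, so that these devices
suffice for all the theorems at once.

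\section{Preliminaries}

We write $\|u\|$ and $\|u\|_\infty$ for the $L^2$ and supremum norms on $X$. The symbol
$O_j$ stands for a smooth function vanishing to order at least $j$ at the origin. The
Hermitian product of $T_mM$ is $\bu\cdot\overline{\bv}=g(\bu,\bv)-i\,\omega(\bu,\bv)$.

\subsection{The equivariant spaces}

\begin{lem}\label{lem:apriori}
The space $\tH_\nu(X)$ is finite-dimensional, and its elements extend holomorphically to
$A^\vee$. There is $C_1$, independent of $\nu$, such that every smooth $u$ of weight $\nu$
satisfies
\begin{align}
\|u\|_\infty&\le C_1\,(1+\|\nu\|)^{\dd+1}\big(\|u\|+\|\db u\|_{\mathcal{C}^{\dd}}\big),
\label{eqn:elliptic}\\
\|u-\tP_\nu u\|&\le C_1\,\|\db u\|.\label{eqn:hormander}
\end{align}
\end{lem}

\begin{proof}
The symbol of $\db$ vanishes only on the multiples of $\alpha$, and
$\alpha(\xi_X)=-\langle\Phi,\xi\rangle$. Since $\Phi\ne\mathbf{0}$, the system
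$P=(\db,\xi_{1X},\dots,\xi_{\rk X})$ has injective symbol, where $(\xi_j)$ is a basis of
$\mathfrak{t}$. In Sobolev norms, therefore, $\|u\|_{j+1}=O(\|Pu\|_j+\|u\|_j)$. On functions
of weight $\nu$, $\xi_X$ is multiplication by $-i\langle\nu,\xi\rangle$. Using the estimate
for $j=0,\dots,\dd$, and then Sobolev's embedding in dimension $2\dd+1$, we get
(\ref{eqn:elliptic}). Ellipticity also shows that $\tH_\nu(X)$ is finite-dimensional. As this
space is invariant under fiber rotation, its elements are finite sums of holomorphic
sections of powers of $A$, that is, holomorphic functions on $A^\vee$ polynomial on the fibers.

The projector onto $H(X)$ commutes with $\T$, so it sends $u$ to $\tP_\nu u$. Expand $u$
in a Fourier series along the fibers. Then (\ref{eqn:hormander}) reduces to the inequality
$\|w\|\le C_1\|\overline\partial w\|$ for smooth sections $w$ of $A^{\otimes l}$ orthogonal to
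the holomorphic ones, with $C_1$ independent of $l\in\mathbb{Z}$. For each single $l$ such an
inequality holds by Hodge theory. For large $|l|$ one even has
$\|w\|^2\le C_2|l|^{-1}\|\overline\partial w\|^2$. This is H\"{o}rmander's estimate when
$l>0$, and follows from the Bochner--Kodaira identity when $l<0$
(\cite{h}, \cite[\S\S1.4--1.5]{mm}).
\end{proof}

For $a=\xi+i\eta\in\mathfrak{t}_{\mathbb{C}}$, let $\exp(a)$ act on $A^\vee$ as the
time-one flow of $\xi_{A^\vee}+J\eta_{A^\vee}$. The point $\exp(a)\cdot y$ is holomorphic in
$(a,y)$, so by analytic continuation
\begin{equation}\label{eqn:complexified}
s\big(\exp(a)\cdot y\big)=e^{-i\langle\nu,a\rangle}s(y)\qquad\big(s\in\tH_\nu(X)\big).
\end{equation}

\begin{lem}\label{lem:decay}
For $\nu\neq\mathbf{0}$, let $\delta_\nu(x)$ be the length of
$\eta_0=\nu/\|\nu\|-\Phi(m)/\|\Phi(m)\|$. There is $c>0$, independent of $\nu$, such that
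$$
|s(x)|\le e^{-c\|\nu\|\delta_\nu(x)^2}\,\|s\|_\infty\qquad\big(s\in\tH_\nu(X),\ x\in X\big).
$$
Consequently $\tP_\nu=0$ if $\Phi(M)$ misses $\mathbb{R}_+\nu$, and in any case
\begin{equation}\label{eqn:decay}
\tP_\nu(x,y)=O\big(\|\nu\|^{2\dd+2}\,e^{-c\|\nu\|\delta_\nu(x)^2}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $\eta=2c\,\eta_0$ and $\delta=\delta_\nu(x)$. Then
$\langle\nu,\eta\rangle=c\|\nu\|\delta^2$ and
$\langle\Phi(m),\eta\rangle=-c\|\Phi(m)\|\delta^2$. By (\ref{eqn:lift}),
$$
\log\|\exp(i\eta)\cdot x\|=\langle\Phi(m),\eta\rangle+O(\|\eta\|^2)\le0
$$
if $c$ is small enough. So $\exp(i\eta)\cdot x$ lies in the closed unit disc bundle, where
$|s|\le\|s\|_\infty$ by the maximum principle. Now (\ref{eqn:complexified}) gives the first
inequality. If $\delta_\nu$ has no zero, evaluating at a maximum point of $|s|$ shows that
$s=0$. Finally, (\ref{eqn:elliptic}) bounds the evaluation functionals on $\tH_\nu(X)$, so
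$s=\tP_\nu(\cdot,y)$ has $\|s\|=O(\|\nu\|^{\dd+1})$ and $\|s\|_\infty=O(\|\nu\|^{2\dd+2})$.
\end{proof}

\subsection{The geometric setting}\label{subsect:geom}

From here to the end of \S\ref{sect:localization}, $\Phi$ is transverse to
$\mathbb{R}_+\varpi$. Near $M_\varpi$, the map $\Phi|_{\mathfrak{k}}:M\to\mathfrak{k}^\vee$
is then a submersion with zero set $M_\varpi$. Since
$\delta_\varpi\ge\|\Phi|_{\mathfrak{k}}\|/\|\Phi\|$, and $\delta_\varpi>0$ off $X_\varpi$,
there is $c'>0$ with
\begin{equation}\label{eqn:delta}
\delta_\varpi(y)\ge c'\dist(y,X_\varpi)\qquad(y\in X).
\end{equation}

Let $x\in X_\varpi$, so that $\varpi=\lambda\Phi(m)$, and abbreviate $\xi_M(m)$ to $\xi_M$. The
gradient of $\langle\Phi,\eta\rangle$ is $2J\eta_M$. Hence $\eta\mapsto\eta_M$ is injective on
$\mathfrak{k}$, and $N_m=J\mathfrak{k}_M$. Since $\Phi$ is invariant, $\omega$ vanishes on
$\mathfrak{t}_M$. So $N_m$ is $g$-orthogonal to $\mathfrak{t}_M$, and $\omega$ vanishes on
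$N_m$. Thus
$$
T_mM=\mathfrak{k}_M\oplus N_m\oplus Q_m
$$
is an orthogonal sum, and $Q_m$ is a complex subspace of dimension $\qq=\dd+1-\rk$. Together
with (\ref{eqn:lift}), this proves (\ref{eqn:split}). As $\T$ is Abelian, $T_m$ fixes
$\mathfrak{k}_M$ and $N_m$ pointwise.

By (\ref{eqn:split}) the action is locally free on $X_\varpi$. A torus action on a compact
manifold has only finitely many stabilizers, so $\Gamma$ is indeed finite.

\begin{lem}\label{lem:return}
Uniformly in $x\in X_\varpi$ and $t\in\T$, we have
$\dist(t,\Gamma)=O\big(\dist(t\cdot x,x)\big)$.
\end{lem}

\begin{proof}
We may suppose that $\dist(t\cdot x,x)$ is small. By compactness, $t=\tau\exp\xi$ with
$\tau\in\Gamma$ and $\xi$ small. With $\ell=|\Gamma|$ we have $t^\ell=\exp(\ell\xi)$. Local
freeness gives $\|\ell\xi\|=O(\dist(t^\ell\cdot x,x))$, and
$\dist(t^\ell\cdot x,x)\le\ell\dist(t\cdot x,x)$.
\end{proof}

\subsection{Heisenberg coordinates and the slice}\label{subsect:heis}

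Choose holomorphic coordinates $v\in T_mM$ centered at $m$, with differential the identity.
Choose also a holomorphic frame $\mathsf{e}$ of $A^\vee$ with $\mathsf{e}(0)=x$ and
$\log\|\mathsf{e}(v)\|^2=\|v\|^2+O_3$. Give the point $e^\zeta\mathsf{e}(v)\in A^\vee$ the
coordinates $(\zeta,v)$. The conditions on the functions $\zeta,v$ are convex, so a partition
of unity makes them depend smoothly and $S^1$-equivariantly on $x$. Another choice changes
$v$ by $O_2(v)$ and $\zeta$ by $O_3(v)$.

All we use about Heisenberg coordinates \cite{sz} is that at the point $x+(\theta,\bv)$
\begin{equation}\label{eqn:heis}
v=\bv+O_2(\bv),\qquad\zeta=i\theta-\tfrac12\|\bv\|^2+O_3(\bv).
\end{equation}
\emph{Geodesic} Heisenberg coordinates are obtained by parallel transport of $x$ along
the geodesic with initial velocity $\bv$, followed by rotation through $\theta$. They satisfy
$t\cdot(x+\upsilon)=t\cdot x+d_x\widetilde\mu_t(\upsilon)$.

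\begin{lem}\label{lem:normal-form}
Each $x\in X_\varpi$ is the center of coordinates
$(\xi,n,z)\in\mathfrak{t}\times N_m\times Q_m$ on $X$, depending smoothly on $x$ and ranging
over balls of a fixed radius, with the following properties.
\begin{enumerate}
\item $\T$ acts locally by translations in $\xi$. For a certain real function $\phi$, both $z$ and
$F=-i\langle\Phi(m),\xi\rangle-\phi(n,z)$ are CR functions. Every $s\in\tH_{k\varpi}(X)$ is
$e^{\lambda kF}$ times a holomorphic function of $z$.
\item In the notation of (\ref{eqn:split}), at $x+\upsilon$ we have
$(\xi,n,z)=(\bxi,\bn,\bz)+O_2$ and
\begin{equation}\label{eqn:F}
F=i\theta+i\,\omega(\bxi_M,\bv)-\tfrac12\|\bz\|^2-\|\bn\|^2+O_3.
\end{equation}
In particular, $\phi=\frac12\|z\|^2+\|n\|^2+O_3$.
\item $dV_X=\mathcal{V}(n,z)\,dt\,dn\,dz$, where $dt=(2\pi)^{-\rk}d\xi$ is the Haar
probability measure and $\mathcal{V}(0)=(2\pi)^{\rk-1}\|\Phi(m)\|\,\mathcal{D}(m)$.
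\end{enumerate}
\end{lem}

\begin{proof}
For $a=\xi+i\eta$ put $a_\pm=\xi_M\pm J\eta_M\in T_mM$. A real $\xi$ generates a flow on
$A^\vee$ for which $\dot\zeta$ and $\dot v$ are holomorphic functions of $v$. By
(\ref{eqn:lift}), their values at $0$ are $-i\langle\Phi(m),\xi\rangle$ and $\xi_M$. The flow
preserves $\log\|\cdot\|^2=2\Re\zeta+\|v\|^2+O_3$, which forces the linear part of
$\dot\zeta$ to be $-v\cdot\overline{\xi_M}$. Extend complex linearly to $a$ and integrate
from $(0,z)$. We find that $\exp(a)\cdot\mathsf{e}(z)$ has coordinates
\begin{equation}\label{eqn:flow}
v=z+a_++O_2,\qquad
\zeta=-i\langle\Phi(m),a\rangle-\big(z+\tfrac12a_+\big)\cdot\overline{a_-}+O_3.
\end{equation}
By \S\ref{subsect:geom}, the linear part is invertible on
$\mathfrak{t}_{\mathbb{C}}\times Q_m$. So $(a,z)\in\mathfrak{t}_{\mathbb{C}}\times Q_m$ are
holomorphic coordinates on $A^\vee$ near $x$. Put $F=-i\langle\Phi(m),a\rangle$. Then
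(\ref{eqn:complexified}) reads $s=e^{\lambda kF}s(\mathsf{e}(z))$.

The defining function $\log\|\cdot\|$ of $X$ is independent of $\xi$ and equals
$\langle\Phi(m),\eta\rangle+O_2$. Let $\eta'$ be the orthogonal projection of $\eta$ to
$\mathfrak{k}$, and put $n=J\eta'_M$. By the implicit function theorem, $X$ is a graph
$\langle\Phi(m),\eta\rangle=-\phi(n,z)$ with $\phi=O_2$. This proves 1.

On $X$ we have $a_\pm=\xi_M\pm n+O_2$. Comparing (\ref{eqn:flow}) with (\ref{eqn:heis}) gives
the first claim in 2. With $\bu=\bxi_M$, it also gives
$$
F=i\theta-\tfrac12\|\bu+\bn+\bz\|^2
+\big(\bz+\tfrac12(\bu+\bn)\big)\cdot\overline{(\bu-\bn)}+O_3.
$$
Since $\bz\cdot\overline{\bn}=0$ and $g(\bu,\bn)=0$, this is (\ref{eqn:F}).

Finally, $dV_X$ is invariant and equals $d\theta\,d\bv/2\pi$ at $x$, and the linear map
$(\bxi,\bn,\bz)\mapsto(\theta,\bv)$ has Jacobian $\|\Phi(m)\|\,\mathcal{D}(m)$. This proves 3.
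\end{proof}

\subsection{A reproducing formula}\label{subsect:fock}

Let $\hbar$ and $r$ be positive parameters comparable to $k^{-1/2}$ and $k^\epsilon$
respectively, so that $\hbar r^3=O(\varrho)$. Put $\beta(U)=\beta_0(\|U\|/r)$, where
$\beta_0$ is a fixed smooth cut-off, equal to $1$ on $[0,2]$ and supported in $[0,3)$.

Call a formal series $b=1+\sum_{j\ge1}\hbar^jb_j(U)$ \emph{admissible} if each $b_j$ is a
polynomial of degree $\le3j$ and parity $j$. Let $b^L$ be its truncation at $j=L$. If $G=O_3$,
and $w$ is smooth with $w(0)=1$, then Taylor's formula in $\hbar$ gives an admissible $b$
such that
\begin{equation}\label{eqn:taylor}
w(\hbar U)\,e^{G(\hbar U)/\hbar^2}=b^L(U)+O(\varrho^{L+1})\qquad\text{for }\|U\|=O(r).
\end{equation}
Indeed the exponent is $O(\varrho)$, and its $j$-th derivative in $\hbar$ is
$O(\|U\|^{j+2})$, where $j+2\le3j$ for $j\ge1$.

\begin{lem}\label{lem:fock}
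For every admissible series $b(Z,\overline Z)$ on $\mathbb{C}^{\qq}$ there is an admissible
series $p(W,\overline Z)$, with coefficients polynomial in those of $b$, such that
\begin{multline*}
\pi^{-\qq}\int\beta(Z)\,f(Z)\,e^{(W-Z)\cdot\overline Z}\,p^L(W,\overline Z)\,
\big[b^L(Z,\overline Z)+O(\varrho^{L+1})\big]\,dZ\\
=f(W)+O\big(\varrho^{L+1}e^{\|W\|^2/2}\big)
\end{multline*}
for every $L$. The estimate is uniform in $\|W\|\le r$ and in holomorphic functions $f$ on
$\|Z\|<3r$ with $|f(Z)|\le e^{\|Z\|^2/2}$.
\end{lem}

\begin{proof}
Put $I(G)=\pi^{-\qq}\int\beta\,f\,e^{(W-Z)\cdot\overline Z}\,G\,dZ$, and write $\equiv$ for
equality up to $O(k^{-\infty}e^{\|W\|^2/2})$. We have
\begin{equation}\label{eqn:gauss}
\big|f(Z)\,e^{(W-Z)\cdot\overline Z}\big|\le e^{\|W\|^2/2}\,e^{-\|Z-W\|^2/2}.
\end{equation}
So for a polynomial $G(W,Z,\overline Z)$, the region $\|Z-W\|\ge r$ contributes $\equiv0$ to
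$I(G)$. Outside that region $\beta=1$. Since
$e^{(W-Z)\cdot\overline Z}=e^{(W-Z)\cdot\overline W}e^{-\|Z-W\|^2}$, the mean value property
gives $I(1)\equiv f(W)$. Integration by parts in $\overline Z_i$ gives
$$
I(Z_i\,G)\equiv I\big((W_i+\partial_{\overline Z_i})\,G\big).
$$
By iteration, $I(G)\equiv I(\mathcal{N}G)$, where
$\mathcal{N}:\mathbb{C}[W,Z,\overline Z]\to\mathbb{C}[W,\overline Z]$ is the linear projection
$$
\mathcal{N}\big(Z^\gamma\,G_0(W,\overline Z)\big)=(W+\partial_{\overline Z})^\gamma\,G_0.
$$
It preserves parity and does not raise degrees. Hence the recursion
$$
p_0=1,\qquad p_j=-\mathcal{N}\big(b_1\,p_{j-1}+\dots+b_j\,p_0\big)
$$
defines an admissible series, and $\mathcal{N}(pb)=1$. The terms of order $\le L$ in
$p^Lb^L$ therefore contribute $\equiv f(W)$. The rest of the amplitude is $O(\varrho^{L+1})$
on the support of $\beta$, and (\ref{eqn:gauss}) bounds its contribution.
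\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}\label{sect:uniform}

All estimates in this section are uniform in $x\in X_\varpi$.

\subsection{The coherent states}

Let $y\in X$ satisfy $\dist(x,y)=O(k^{\epsilon-1/2})$. In the chart of Lemma
\ref{lem:normal-form}, put
$$
\hbar=(\lambda k)^{-1/2},\qquad Y=n/\hbar,\qquad Z=z/\hbar,\qquad W=Z(y).
$$
Take $r=C_0k^\epsilon$, with $C_0$ so large that $\|Y(y)\|,\|W\|\le r$, and set
$B=\beta(Y)\beta(Z)$. Apply (\ref{eqn:taylor}) to $\mathcal{V}$ and to the $O_3$ part of
$\phi$, and integrate against $e^{-2\|Y\|^2}$. For $\|Z\|\le3r$ we get
\begin{equation}\label{eqn:weight}
\int\beta(Y)\,e^{-2\phi/\hbar^2}\,\mathcal{V}\,dY
=\mathcal{V}(0)\Big(\frac\pi2\Big)^{(\rk-1)/2}e^{-\|Z\|^2}
\big[b^L(Z,\overline Z)+O(\varrho^{L+1})\big].
\end{equation}
Here $b$ is admissible, because monomials odd in $Y$ integrate to zero. Let $p$ be the series
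that Lemma \ref{lem:fock} associates to $b$, and define on the chart
$$
\mathcal{K}_y=c_k(m)\;e^{\lambda k\,(F+\overline{F(y)})+Z\cdot\overline W}\;
\overline{p^L(W,\overline Z)}.
$$
This is a CR function, and it transforms with weight $k\varpi$ under translations in $\xi$.
On the support of $B$,
\begin{equation}\label{eqn:K-bound}
\mathcal{K}_y=O\big(c_k(m)\,e^{-\|Z-W\|^2/2-\|Y\|^2}\big),
\end{equation}
and each derivative costs at most a power of $k$. The exponential is at most $e^{-r^2/2}$
where $B\ne1$. Hence $\db(B\mathcal{K}_y)=O(k^{-\infty})$, with all its derivatives.

We now spread $B\mathcal{K}_y$ along the orbit. Let $S$ be the slice $\{\xi=0\}$. The map
$\T\times S\to X$, $(t,\sigma)\mapsto t\cdot\sigma$, is a local diffeomorphism. By Lemma
\ref{lem:normal-form} it is injective when $t$ is confined to any ball of a certain fixed
radius, so its fibers have bounded cardinality. Define
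\begin{equation}\label{eqn:u}
u_y(y')=\sum_{t\cdot\sigma=y'}\chi_\varpi(t)^{-k}\,(B\mathcal{K}_y)(\sigma)\qquad(y'\in X).
\end{equation}
This is the push-forward of a compactly supported smooth function on $\T\times S$. It is
therefore smooth, it has weight $k\varpi$, and
$\|\db u_y\|_{\mathcal{C}^{\dd}}=O(k^{-\infty})$.

\begin{prop}\label{prop:coherent}
$\big\|\tP_{k\varpi}(\cdot,y)-u_y\big\|_\infty=O\big(k^{2\dd+2}\varrho^{L+1}\big)$.
\end{prop}

\begin{proof}
Let $s\in\tH_{k\varpi}(X)$, and write $s=e^{\lambda kF}f(Z)$. Evaluating at $\xi=0$, $n=0$
shows that $|f(Z)|\le2\,\|s\|_\infty\,e^{\|Z\|^2/2}$ for $\|Z\|\le3r$ and large $k$. By
(\ref{eqn:u}) and (\ref{eqn:weight}),
\begin{align*}
\langle s,u_y\rangle
&=\int_SB\,s\,\overline{\mathcal{K}_y}\;\mathcal{V}\,dn\,dz\\
&=e^{\lambda kF(y)}\,\pi^{-\qq}\int\beta(Z)\,f(Z)\,e^{(W-Z)\cdot\overline Z}\,
p^L\,\big[b^L+O(\varrho^{L+1})\big]\,dZ,
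\end{align*}
because $c_k(m)\,\hbar^{2\qq+\rk-1}\,\mathcal{V}(0)\,(\pi/2)^{(\rk-1)/2}=\pi^{-\qq}$. Now
$e^{\lambda kF(y)}=O(e^{-\|W\|^2/2})$, so Lemma \ref{lem:fock} and (\ref{eqn:elliptic}) give
$$
\langle s,u_y\rangle-s(y)=O\big(\varrho^{L+1}\|s\|_\infty\big)
=O\big(k^{\dd+1}\varrho^{L+1}\|s\|\big).
$$
As $s$ is arbitrary, this says that
$\|\tP_{k\varpi}u_y-\tP_{k\varpi}(\cdot,y)\|=O(k^{\dd+1}\varrho^{L+1})$. By
(\ref{eqn:hormander}), the same bound holds for $\|u_y-\tP_{k\varpi}(\cdot,y)\|$. Apply
(\ref{eqn:elliptic}) to this difference.
\end{proof}

\subsection{The expansion}

Put $y_l=x+\upsilon_l/\sqrt k$. Given $L$, construct $\mathcal{K}_{y_2}$ and $u_{y_2}$ with a
truncation order $L'\ge L$ so large that the error in Proposition \ref{prop:coherent} is
$O(c_k(m)\varrho^{L+1})$. It remains to evaluate $u_{y_2}(y_1)$.

By (\ref{eqn:F}), the exponent of $\mathcal{K}_{y_2}$ at $x+\upsilon/\sqrt k$ is
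$$
i\sqrt k\,\lambda(\theta-\theta_2)+\Psi(\upsilon,\upsilon_2)
+k\,O_3\big(\upsilon/\sqrt k,\upsilon_2/\sqrt k\big).
$$
Expand the last term by (\ref{eqn:taylor}), and insert the Taylor series of $Z$ and $W$ in
$p^{L'}$. In those two series the coefficient of $k^{-j/2}$ is homogeneous of degree $j+1$,
so the result is an admissible series $1+\sum R_jk^{-j/2}$. Its coefficients are smooth in
$m$, and $R_j$ is independent of $L'\ge j$. Since $\Re\Psi\le0$, we obtain
\begin{equation}\label{eqn:K-expansion}
\mathcal{K}_{y_2}\big(x+\upsilon/\sqrt k\big)
=c_k(m)\big[\mathcal{A}_k^L(\upsilon,\upsilon_2)+O(\varrho^{L+1})\big]
\qquad\text{for }\|\upsilon\|=O(k^\epsilon).
\end{equation}

Next we list the terms of (\ref{eqn:u}). If $\tau\in\Gamma_{x,k}$, then $\tau\cdot y_1$ lies in
the chart, say $\tau\cdot y_1=\exp(\xi)\cdot\sigma$ with $\sigma\in S$ and $\xi=o(1)$. This
gives a pair $(\tau^{-1}\exp\xi,\sigma)$ over $y_1$, and distinct $\tau$ give distinct pairs.
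Conversely, suppose $t\cdot\sigma=y_1$ and $B(\sigma)\ne0$. Then
$\dist(t\cdot x,x)=O(k^{\epsilon-1/2})$. By Lemma \ref{lem:return}, $t=\tau^{-1}\exp\xi$ with
$\tau\in\Gamma$ and $\xi=O(k^{\epsilon-1/2})$. So for large $k$ the pair comes from an
element $\tau\in\Gamma_{x,k}$, and moreover $\|\upsilon_1^\tau\|=O(k^\epsilon)$. Therefore
$$
u_{y_2}(y_1)=\sum_{\tau\in\Gamma_{x,k}}\chi_\varpi(\tau)^k\,
(B\mathcal{K}_{y_2})(\tau\cdot y_1),
$$
and (\ref{eqn:K-expansion}) applies to every term with $B(\tau\cdot y_1)=1$.

A term with $B(\tau\cdot y_1)\neq1$ is $O(k^{-\infty})$ by (\ref{eqn:K-bound}). So is the
corresponding $\mathcal{A}^L_k(\upsilon_1^\tau,\upsilon_2)$. Indeed
$\|\upsilon_1^\tau\|=O(k^{1/6})$, so $(Y,Z)=\sqrt\lambda\,(\bn,\bz)+o(1)$ at both
$\tau\cdot y_1$ and $y_2$, whence $\Re\Psi(\upsilon_1^\tau,\upsilon_2)\le-r^2/4$. This
proves Theorem \ref{thm:uniform}.\qed

\section{Proof of Theorem \ref{thm:localization}}\label{sect:localization}

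If $X_\varpi=\emptyset$, the kernel vanishes by Lemma \ref{lem:decay}. Otherwise choose
$0<\epsilon<\min(\epsilon',1/6)$. If $x$ or $y$ is at distance at least $k^{\epsilon-1/2}$ from
$X_\varpi$, the claim follows from (\ref{eqn:decay}), (\ref{eqn:delta}) and the Hermitian
symmetry of the kernel.

In the remaining case, for large $k$, the hypothesis says that
$\dist(\T\cdot x,\T\cdot y)\ge Ck^{\epsilon'-1/2}$. Construct $u_y$ from a point of $X_\varpi$
nearest to $y$. It is supported within $O(k^{\epsilon-1/2})$ of $\T\cdot y$, so $u_y(x)=0$.
Proposition \ref{prop:coherent} then gives
$\tP_{k\varpi}(x,y)=O(k^{2\dd+2}\varrho^{L+1})$ for every $L$.\qed

\section{Proof of Theorems \ref{thm:circle}, \ref{thm:diagonal} and \ref{thm:normal}}

The moment image of a compact connected Hamiltonian torus manifold is convex \cite{a,gs0}.
As $\Phi(M)$ misses $\mathbf{0}$, it cannot meet both $\mathbb{R}_+\varpi$ and
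$-\mathbb{R}_+\varpi$. So Lemma \ref{lem:decay} proves the vanishing statements in Theorems
\ref{thm:circle} and \ref{thm:normal}.

Now assume transversality, and let $x$ range over a compact subset of a stratum of $X_\varpi$.
There $\dist(t\cdot x,x)$ is bounded away from zero for $t\in\Gamma\setminus T_m$, so
$\Gamma_{x,k}=T_m$ for large $k$. An element $t\in T_m$ carries $(\zeta,v)$ to another system of
the same kind, up to its unitary action on $T_mM$. Hence (\ref{eqn:heis}) gives
$$
t\cdot(x+\upsilon)=x+\Big(d_x\widetilde\mu_t(\upsilon)+\big(O_3(\bv),O_2(\bv)\big)\Big).
$$
Replacing $\upsilon_1^t$ by $d_x\widetilde\mu_t(\upsilon_1)$ thus changes the exponent of
$\mathcal{A}^L_k$ by a term $k\,O_3(\upsilon_1/\sqrt k,\upsilon_2/\sqrt k)$. Expanding as we did
for (\ref{eqn:K-expansion}), we deduce from Theorem \ref{thm:uniform} that
\begin{multline}\label{eqn:stratum}
\tP_{k\varpi}\Big(x+\frac{\upsilon_1}{\sqrt k},x+\frac{\upsilon_2}{\sqrt k}\Big)
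\sim c_k(m)\,e^{i\sqrt k\,\lambda(\theta_1-\theta_2)}\\
\cdot\sum_{t\in T_m}\chi_\varpi(t)^k\,e^{\Psi(d_x\widetilde\mu_t(\upsilon_1),\upsilon_2)}
\Big(1+\sum_{j\ge1}R_{j,t}(m,\upsilon_1,\upsilon_2)\,k^{-j/2}\Big).
\end{multline}
In geodesic coordinates $\upsilon_1^t=d_x\widetilde\mu_t(\upsilon_1)$ exactly, so that
$R_{j,t}=R_j(m,d_x\widetilde\mu_t(\upsilon_1),\upsilon_2)$.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Take $\varpi=1$. Transversality is automatic, $X_\varpi=X$, $N_m=0$, $\mathcal{D}=1$ and
$\lambda=1/\Phi(m)$. The second statement is Theorem \ref{thm:localization}. In
(\ref{eqn:split}) we have $\bxi_{lM}=-\lambda\theta_l\,\xi_M$ and
$\bz_l=\bv_l+\lambda\theta_l\,\xi_M$. With $\vartheta=\lambda(\theta_2-\theta_1)$, this gives
$\bz_1-\bz_2=\bv_1-\bv_2-\vartheta\,\xi_M$ and
$$
\Im\Psi=\lambda\big[\vartheta\,\omega(\xi_M,\bv_1+\bv_2)-\omega(\bv_1,\bv_2)\big].
$$
Thus $\Psi=E$, and (\ref{eqn:stratum}) is the third statement.
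\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
The first statement follows from (\ref{eqn:decay}), which does not require transversality. For the
second, put $\upsilon_1=\upsilon_2=0$ in Theorem \ref{thm:uniform}. Then $\upsilon_1^t=0$ for
$t\in T_m$. By parity, $R_j(m,0,0)=0$ for odd $j$, so the expansion holds with
$B_l(m)=R_{2l}(m,0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $\upsilon_l=(0,\bv_l)$ with $\bv_l\in N_m$. Then $\bxi_l=0$, $\bz_l=0$ and $\bn_l=\bv_l$. By
\S\ref{subsect:geom}, $\omega(\bv_1,\bv_2)=0$ and $d_x\widetilde\mu_t(\upsilon_1)=\upsilon_1$ for
$t\in T_m$. Hence $\Psi=H_m$, and the second statement follows from (\ref{eqn:stratum}) and the
sentence after it.
\end{proof}

\end{document}
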